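\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\per}{\mathcal T}
\newcommand{\Pm}{\mathcal P}
\newcommand{\Po}{\mathcal P_\bot}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\pp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Time-periodic flow past a body at large Reynolds number}
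\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong time-periodic solutions to the Navier-Stokes equations are constructed outside a three-dimensional body that translates periodically with non-zero mean velocity. The time averages of the data may be arbitrarily large; only the oscillations and the flux have to be small. Existence is shown for every period and all viscosities outside a set that can accumulate only at zero, and for every viscosity if the period is short. In the remaining cases it can fail only if the averaged data generate a non-compact continuum of periodic flows. The boundary values range over the exact trace space of the solution class, which answers a question of Galdi and Kyed. The conditions on the Lebesgue exponents under which small data are solvable are shown to be necessary.
\end{abstract}

\section{Introduction}

Let a body translate with velocity $v_b(t)$ through a viscous liquid that fills the exterior domain $\Omega\subset\R^3$. In a frame that follows the body, the velocity $u$ and the pressure $\pp$ obey
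\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu+(u-v_b)\cdot\nabla u=\nu\Delta u-\nabla\pp+f&&\text{in }\R\times\Omega,\\
&\Div u=0&&\text{in }\R\times\Omega,\\
&u=u_*&&\text{on }\R\times\partial\Omega,\\
&u(t,x)\to0&&\text{as }|x|\to\infty.
\end{aligned}\right.
\end{equation}
The data $v_b$, $f$, $u_*$ have a common period $\per>0$, and a solution of that period is sought. The body is supposed to have a net motion, so that in suitable coordinates
\begin{equation}\label{vb}
v_b(t)=-\lambda e_1+\xi(t),\qquad\lambda>0,\qquad\int_0^\per\xi(t)\,dt=0.
\end{equation}
The no-slip condition is $u_*=v_b$.

\textsc{Galdi} and \textsc{Kyed} \cite[Theorem 6.1]{GK} obtained a strong solution to \eqref{NS} when $\xi$ is parallel to $e_1$ and $\lambda$, $\xi$, $f$, $u_*$ are all small. They work in $L^q$ spaces with $q\in[\frac65,\frac43]$, and they ask whether their regularity assumption on $u_*$ can be lowered to the parabolic trace space.

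Our main result, Theorem \ref{main}, removes the smallness of the mean data. Let $\lambda$, $\per$, a steady force $f_0$ and steady boundary values $h_0$ without flux be given, all of arbitrary size. We show that \eqref{NS} has a strong solution whenever $\xi$, $f-f_0$ and $u_*-h_0$ are small, provided $\nu$ avoids a set that is finite in every interval $[\nu_0,\infty)$, $\nu_0>0$. No spectral hypothesis is made, and $\xi$ may have any direction. In particular, the no-slip problem is solved at arbitrarily large Reynolds numbers (Corollary \ref{noslip}). Existence also holds at an exceptional viscosity unless the steady data generate a non-compact continuum of flows of period $\per$, and this is ruled out for short periods. We do not rule it out for all periods.

The question on the boundary values is settled in Theorem \ref{trace}. The parabolic trace space is too large. The correct class is its subspace in which $u_*\cdot n$ has a time derivative in a Sobolev space of negative order, and Theorem \ref{main} holds in all of this class. Finally, Theorem \ref{sharp} shows that if one of our three conditions \eqref{adm} on the exponents is violated, then the solvable data form a meagre set.

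The proof starts from an a priori bound for large steady flows. Since the steady flows form a real analytic set, a parity count shows that, for all but isolated $\nu$, one of them has an invertible \emph{time-periodic} linearization. The exceptional viscosities are treated with a degree modulo two and repeated halving of the period.

For data of any size, weak solutions are due to \textsc{Galdi} and \textsc{Silvestre} \cite{GS}. Strong solutions for small data, also for rotating bodies or vanishing mean velocity, are studied in \cite{EG,EK,EKS,G20,G22,Hi}. The closest result is that of \textsc{Eiter} and \textsc{Shibata} \cite[Theorem 4.3]{ES}. They admit any $\lambda>0$ and any direction of $\xi$, but need $f$ and $u_*$ small, so the no-slip condition still forces $\lambda$ to be small. Periodic flows that bifurcate from a steady one are obtained in \cite{G16} under spectral hypotheses. A condition on the normal boundary component is known for the Stokes initial-value problem \cite[Chapter 7]{PS} and for the periodic problem in a half-space \cite{CK}. Our treatment of steady flows builds on the Fredholm approach of \textsc{Foias} and \textsc{Temam} \cite{FT} and \textsc{Galdi} \cite{G07}. Continuation through the singular points of an analytic solution set goes back to \textsc{Dancer} \cite{Da}, and the reduction of a degree to a fixed-point space is a principle of equivariant degree theory \cite{IV}. The combination of Baire's theorem, translations and scaling in Section \ref{secsharp} follows \textsc{Guerra}, \textsc{Koch} and \textsc{Lindberg} \cite{GKL}.

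\section{Notation}

The boundary $\Gamma:=\partial\Omega$ is connected and of class $C^2$, $n$ is the outer normal of $\Omega$, and $0\notin\overline\Omega$. For balls $B_R\supset\Gamma$ we put $\Omega_R:=\Omega\cap B_R$. The flux of a field $h$ is $\int_\Gamma h\cdot n\,dS$. With $E(x):=(4\pi|x|)^{-1}$, the field $\nabla E$ has flux $1$.

Periodic functions are regarded as functions on $\T:=\R/\per\mathbb Z$. The time average is denoted by $\Pm$, and $\Po:=\mathrm{Id}-\Pm$. We write $\norm\cdot_q$ for the norm of $L^q(\Omega)$, $q'$ for the conjugate exponent, and $L^p(L^r):=L^p(\T;L^r(\Omega))$. Spaces of scalar and of vector fields carry the same symbols. Constants may change from line to line.

\section{Preliminaries}

Throughout, the exponents satisfy
\begin{equation}\label{exp}
1<q<2,\qquad q\le s\le r<\infty,\qquad q\le p<\infty.
\end{equation}
Here $q$ governs the decay, $s$ the local regularity of steady-state parts, and $(p,r)$ that of oscillatory parts. The exponents are called \emph{admissible} if
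\begin{equation}\label{adm}
q\le\frac43,\qquad\frac2p+\frac3r\le3,\qquad\frac1s\le\frac1r+\frac13 .
\end{equation}

Let $X^{q,s}$ be the space of solenoidal fields on $\Omega$ with finite norm
\[
\norm v_{\frac{2q}{2-q}}+\norm{\nabla v}_{\frac{4q}{4-q}}+\norm{\partial_1v}_q+\norm{\nabla^2v}_q+\norm{\nabla^2v}_s,
\]
and let $X^q:=X^{q,q}$. For $\alpha,\beta>0$, the Gagliardo-Nirenberg inequalities give
\begin{equation}\label{embX}
\begin{aligned}
\norm v_{1/\alpha}&\le C\big(\norm v_{\frac{2q}{2-q}}+\norm{\nabla^2v}_s\big)&&\text{if }\tfrac1s-\tfrac23\le\alpha\le\tfrac1q-\tfrac12,\\
\norm{\nabla v}_{1/\beta}&\le C\big(\norm{\nabla v}_{\frac{4q}{4-q}}+\norm{\nabla^2v}_s\big)&&\text{if }\tfrac1s-\tfrac13\le\beta\le\tfrac1q-\tfrac14 .
\end{aligned}
\end{equation}
They also give $\partial_1v\in L^s$, and $v\in L^\infty$ if $s>\frac32$. Hence $X^{q,s}\subset X^\sigma$ for $\sigma\in[q,s]$ with $\sigma<2$.

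Put $W^{1,2}_{p,r}:=W^{1,p}(\T;L^r(\Omega))\cap L^p(\T;W^{2,r}(\Omega))$. By the mixed derivative theorem \cite{PS}, this space embeds into $H^{\theta,p}(\T;H^{2-2\theta,r}(\Omega))$ for $\theta\in[0,1]$. Sobolev's theorem then yields, for $j\in\{0,1\}$, $p\le a<\infty$ and $r\le c<\infty$,
\begin{equation}\label{embW}
\norm{\nabla^jw}_{L^a(L^c)}\le C\norm w_{W^{1,2}_{p,r}}\quad\text{if}\quad2\Big(\frac1p-\frac1a\Big)+3\Big(\frac1r-\frac1c\Big)\le2-j.
\end{equation}
The traces on $\T\times\Gamma$ of the fields in $W^{1,2}_{p,r}$ form the space $T_{p,r}$, with the quotient norm. For $p=r$ it is $W^{1-\frac1{2r},r}(\T;L^r(\Gamma))\cap L^r(\T;W^{2-\frac1r,r}(\Gamma))$. The dual of $W^{1/r,r'}(\Gamma)$ is denoted by $W^{-1/r,r}(\Gamma)$. The data $(f,u_*)$ are taken from $\cD:=\cF\times\cH$, where
\begin{align*}
\cY&:=L^q(L^q)\cap L^p(L^r),\qquad\cF:=\big(L^q(\Omega)\cap L^s(\Omega)\big)\oplus\Po\cY,\\
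\cH&:=W^{2-\frac1s,s}(\Gamma)\oplus\big\{h\in\Po T_{p,r}\ \big|\ h\cdot n\in W^{1,p}(\T;W^{-\frac1r,r}(\Gamma))\big\}.
\end{align*}
Observe that $\cY\subset\cF$. Let $\cG$ consist of the gradient fields in $\cF$, and $\cW$ of the solenoidal fields in $\Po(W^{1,2}_{q,q}\cap W^{1,2}_{p,r})$. Solutions are described by the reflexive space
\[
\cX:=X^{q,s}\times\cW\times\Po W^{1,p}(\T)\times\cG .
\]
All these spaces carry their natural norms, and $\Pm$ acts componentwise.

An oscillation across the direction $e_1$ produces a term $\xi\cdot\nabla v$ that need not lie in $L^q$. To compensate for it, fix a mollifier $\rho$ and a smooth function $\zeta$ that vanishes near $\R^3\setminus\Omega$ and equals $1$ near infinity. For $v\in X^{q,s}$ define the solenoidal fields
\[
\tilde v:=\zeta v+\nabla E*(\nabla\zeta\cdot v),\qquad Jv:=\rho*\tilde v\qquad\text{on }\R^3.
\]
Let $\xi\in\Po L^\infty(\T)$, and let $\eta$ be its primitive with $\Pm\eta=0$. A solution to \eqref{NS} is said to be \emph{of class $\cX$} if
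\begin{equation}\label{ansatz}
u=v+w+b,\qquad b:=\eta\cdot\nabla Jv+\phi\nabla E,\qquad\pp=\pi-\dot\phi E
\end{equation}
for some $z=(v,w,\phi,\nabla\pi)\in\cX$. The equations then hold almost everywhere, and the condition at infinity is understood in the sense of summability.

By the Calder\'on-Zygmund theorem, $\nabla^2E*(\nabla\zeta\cdot v)$ lies in $W^{2,q}\cap W^{2,s}$. Moreover, $\norm{g-\rho*g}_\sigma\le C\norm{\nabla g}_\sigma$ on $\R^3$. Consequently,
\begin{equation}\label{b}
\begin{gathered}
\nabla(v-Jv)\in W^{1,q}(\Omega)\cap W^{1,s}(\Omega),\qquad\nabla Jv\in L^{\frac{4q}{4-q}}(\Omega)\cap L^\infty(\Omega),\\
b\in L^\infty(L^4\cap L^\infty),\qquad\nabla b,\nabla^2b\in L^\infty(L^q\cap L^\infty),
\end{gathered}
\end{equation}
with the corresponding estimates.

If $q\le\frac43$, every $w\in\cW$ has flux zero, since a cut-off at radius $R$ bounds the flux by $CR^{3/q'-1}\norm{w(t)}_q$. Thus $\phi$ is the flux of $\Po u_*$. If this vanishes and $\xi$ is parallel to $e_1$, then $b\in\cW$. In that case the admissible choice $s=q\in[\frac65,\frac43]$, $p=r=\frac{3q}{3-q}$ gives the forces and the solution class of \cite{GK}.

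\section{A Trace Theorem}

\begin{thm}\label{trace}
Let $p,r\in(1,\infty)$. A field $h\in\Po T_{p,r}$ is the trace of a solenoidal field of class $W^{1,2}_{p,r}$ on $\T\times\Omega_R$ if and only if
\begin{equation}\label{normal}
h\cdot n\in W^{1,p}(\T;W^{-\frac1r,r}(\Gamma)).
\end{equation}
If, in addition, $h$ has flux zero at all times, then it is the trace of a solenoidal field in $\Po W^{1,2}_{p,r}$ with bounded support. The corresponding norm estimates hold.
\end{thm}

\begin{proof}
If $w$ is solenoidal and $\varphi\in W^{1,r'}(\Omega_R)$ vanishes on $\partial B_R$, then $\int_\Gamma w\cdot n\,\varphi=\int_{\Omega_R}w\cdot\nabla\varphi$. Differentiation in time gives \eqref{normal}.

Conversely, \eqref{normal} implies that the flux $\phi$ lies in $W^{1,p}(\T)$. After subtracting $\phi\nabla E$, we may assume $\phi=0$. The distance $d$ to $\Gamma$ is of class $C^2$ on a closed collar of $\Gamma$ in $\overline\Omega\cap B_R$. Consider fields $H\in W^{2,r}(\Omega)$ with flux zero that are supported in a fixed, sufficiently thin part of this collar along $\Gamma$. We construct a linear map $H\mapsto\hat H$ such that $\hat H$ is solenoidal, vanishes outside $B_R$, equals $H$ on $\Gamma$, and satisfies
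\begin{equation}\label{ext}
\norm{\hat H}_{W^{2,r}}\le C\norm H_{W^{2,r}},\qquad\norm{\hat H}_r\le C\big(\norm H_r+\norm{H\cdot n}_{W^{-1/r,r}(\Gamma)}\big).
\end{equation}
The theorem follows by applying this map at each time to a cut-off extension $H\in\Po W^{1,2}_{p,r}$ of $h$, and using the second estimate on difference quotients in $t$.

Let $\{\varphi_i\}$ be a partition of unity associated with a Whitney decomposition of $\Omega$. The supports have bounded overlap and diameters $\ell_i$ comparable to $d$, and $|\nabla^k\varphi_i|\le C\ell_i^{-k}$, $\int\varphi_i\ge\ell_i^3/C$. The operator $MG:=\sum_i\varphi_i\int G\varphi_i/\int\varphi_i$ is bounded on $L^r$. Poincar\'e's inequality on neighbouring cubes gives
\begin{equation}\label{whit}
\norm{d^{-1}(G-MG)}_r+\norm{\nabla MG}_r+\norm{d\,\nabla^2MG}_r\le C\norm{\nabla G}_r.
\end{equation}
Put $G:=(\Div H)\nabla d$ and $V:=d\,MG$. Then $V$ is supported in the collar, vanishes on $\Gamma$, and satisfies $\norm V_{W^{2,r}}\le C\norm H_{W^{2,r}}$. Integration by parts shows $|\int G\varphi_i|\le C\ell_i^{-1}\int_{\supp\varphi_i}|H|$, whence $\norm V_r\le C\norm H_r$. Since $|\nabla d|=1$,
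\[
g:=\Div(H-V)=\nabla d\cdot(G-MG)-d\Div MG.
\]
By \eqref{whit} we have $g/d\in L^r$, and so $g\in W^{1,r}_0(\Omega_R)$. For $\varphi\in W^{1,r'}(\Omega_R)$,
\[
\int_{\Omega_R}g\varphi=\int_\Gamma H\cdot n\,\varphi-\int_{\Omega_R}(H-V)\cdot\nabla\varphi .
\]
Thus $g$ has mean zero, and its norm in $(W^{1,r'}(\Omega_R))'$ is bounded by the right-hand side of the second estimate in \eqref{ext}. Bogovski\u\i's operator $\mathbb B$ is a right inverse of the divergence on functions of mean zero. It maps $W^{1,r}_0(\Omega_R)$ boundedly into $W^{2,r}_0(\Omega_R)$, and $(W^{1,r'}(\Omega_R))'$ boundedly into $L^r(\Omega_R)$; see \cite{GHH}. Hence $\hat H:=H-V-\mathbb Bg$ has all the required properties.
\end{proof}

\begin{rem}
Condition \eqref{normal} is a true restriction. Let $\omega:=2\pi/\per$, and let $\chi$ be a cut-off function with small support that equals $1$ near $0$. The $k$-th term of
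\[
\sum_{k\ge1}2^{-k}\cos(2^k\omega t)\,\chi(2^{k/2}d(x))\,e_1
\]
has norm $O(2^{-k/(2r)})$ in $W^{1,2}_{p,r}$. So $h:=\sum_k2^{-k}\cos(2^k\omega t)e_1$ lies in $\Po T_{p,r}$ and has flux zero. It violates \eqref{normal} by the Riemann-Lebesgue lemma. No non-zero multiple of $h$ is therefore attained by a strong solution. For the same reason, \eqref{normal} has to be added to the statements in the arXiv version of \cite{ES} that admit all of $T_{p,r}$. Likewise, the boundary values in the arXiv version of \cite[Theorem 6.1]{GK} must be understood to satisfy \eqref{normal} and to have constant flux.
\end{rem}

\section{Linearized Problem}

We begin with two known results on the Oseen system.

\begin{lem}\label{oseen}
Assume \eqref{exp}, and let $\lambda,\nu>0$.

(a) The map $(v,\nabla\pi)\mapsto(F,h):=(-\nu\Delta v+\lambda\partial_1v+\nabla\pi,\,v|_\Gamma)$ is a homeomorphism from $\Pm\cX$ onto $\Pm\cD$. If $q<\frac32$ and $\nu\ge\nu_0>0$, then
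\begin{equation}\label{unif}
\nu^{-\frac12}\norm v_{\frac{2q}{2-q}}+\nu^{-\frac14}\norm{\nabla v}_{\frac{4q}{4-q}}+\nu^{-1}\norm{\partial_1v}_q+\norm{\nabla^2v}_q\le C\big(\nu^{-1}\norm F_q+\norm h_{W^{2-1/q,q}(\Gamma)}\big)
\end{equation}
with $C=C(q,\Omega,\lambda,\nu_0)$.

(b) For $F\in\Po\cY$ there is exactly one $(w,\nabla\pi)\in\cW\times\Po\cG$ with $w|_\Gamma=0$ and $\partial_tw-\nu\Delta w+\lambda\partial_1w+\nabla\pi=F$.
\end{lem}

For $s=q$, part (a) is \cite[Theorem VII.7.1]{G}, applied with Reynolds number $\lambda/\nu$. The additional $L^s$ regularity follows by a cut-off from local Stokes regularity and the whole-space estimate \cite[Theorem VII.4.1]{G}; compare \cite[Lemma 3.2]{EG}. For $p=r$, part (b) is \cite[Theorem 5.1]{GK}, which includes uniqueness across different exponents. Periodic maximal regularity is equivalent to an $\mathcal R$-bound for the resolvents and thus independent of the exponent in time \cite{AB}; see also \cite{ES}. The solutions in $W^{1,2}_{q,q}$ and in $W^{1,2}_{p,r}$ agree because their Fourier modes do.

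With $u$ and $\pp$ as in \eqref{ansatz}, problem \eqref{NS} reads $\cN_\nu(\xi,z)=(f,u_*)$, where
\[
\cN_\nu(\xi,z):=\big(\partial_tu+(u-v_b)\cdot\nabla u-\nu\Delta u+\nabla\pp,\ u|_\Gamma\big).
\]
The first component equals $\Lambda+u\cdot\nabla u$ with
\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda:={}&(-\nu\Delta v+\lambda\partial_1v)+(\partial_tw-\nu\Delta w-v_b\cdot\nabla w)+\nabla\pi\\
&-(\nu\Delta b+v_b\cdot\nabla b)-\xi\cdot\nabla(v-Jv).
\end{aligned}
\end{equation}

\begin{lem}\label{poly}
For admissible exponents, $(\nu,\xi,z)\mapsto\cN_\nu(\xi,z)$ is a continuous polynomial map from $\R\times\Po L^\infty(\T)\times\cX$ into $\cD$.
\end{lem}

\begin{proof}
The trace lies in $\cH$ by Theorem \ref{trace}. By \eqref{b} and $W^{1,s}\subset L^r$ we have $\Lambda\in\cF$. The products in $u\cdot\nabla u$ are estimated by H\"older's inequality, with $\alpha$ and $\beta$ as in \eqref{embX}.

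\emph{Two steady factors.} The sums $\alpha+\beta$ fill an interval with maximum $\frac2q-\frac34\ge\frac1q$ and infimum $(\frac1s-\frac23)_++(\frac1s-\frac13)_+<\frac1s$. Hence $v_1\cdot\nabla v_2\in L^q\cap L^s$.

\emph{One steady factor and one in $\cW$.} By \eqref{adm} we can choose $\alpha<\min\{\frac13,\frac1r\}$ and $\beta\le\frac1r$ with $\beta<\frac23$. For $\sigma\in\{q,r\}$ and almost every $t$,
\[
\norm{v\cdot\nabla w}_\sigma+\norm{w\cdot\nabla v}_\sigma\le C\big(\norm v_{1/\alpha}+\norm{\nabla v}_{1/\beta}\big)\norm w_{W^{2,\sigma}} .
\]
So these terms lie in $\cY$.

\emph{Two factors in $\cW$.} Since $\frac2p+\frac3r\le3$, \eqref{embW} gives
\[
w_1\in L^{3p}(L^{3r}),\qquad\nabla w_2\in L^{3p/2}(L^{3r/2})\cap L^a(L^c),\qquad\tfrac1a=\tfrac1q-\tfrac1{3p},\quad\tfrac1c=\tfrac1q-\tfrac1{3r}.
\]
Hence $w_1\cdot\nabla w_2\in\cY$.

\emph{A factor $b$.} For $\sigma\in\{q,r\}$ take $\alpha=\min\{\frac1\sigma,\frac1q-\frac12\}$ and $\beta=\min\{\frac1\sigma,\frac1q-\frac14\}$. Then \eqref{b} yields $v\cdot\nabla b,\,b\cdot\nabla v\in L^\infty(L^\sigma)$. The remaining products lie in $\cY$ directly by \eqref{b}.
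\end{proof}

Let $\cL_{z,\nu}:\cX\to\cD$ be the derivative of $\cN_\nu(0,\cdot)$ at $z$. If $z\in\Pm\cX$, it commutes with time shifts and splits into a \emph{steady block} $\Pm\cX\to\Pm\cD$ and an \emph{oscillatory block} $\Po\cX\to\Po\cD$.

\begin{thm}\label{fred}
Let the exponents be admissible and $\nu>0$. Then $\cL_{0,\nu}$ is a homeomorphism, and $\cL_{z,\nu}$ is a Fredholm operator of index zero for every $z\in\cX$. For $z\in\Pm\cX$, both blocks are Fredholm of index zero.
\end{thm}

\begin{proof}
To invert $\cL_{0,\nu}$, one must take for $\phi$ the flux of $\Po u_*$. Lift $\Po u_*-\phi\nabla E$ by Theorem \ref{trace}. The lifted field lies in $\cW$, because it has bounded support and $p,r\ge q$. Lemma \ref{oseen} then gives existence and uniqueness.

The operator $\cL_{z,\nu}-\cL_{0,\nu}$ maps $z_1$ to $(u\cdot\nabla u_1+u_1\cdot\nabla u,\,0)$. The part $\Po u\cdot\nabla v_1+v_1\cdot\nabla\Po u$ maps $\Pm\cX$ into $\Po\cD$. Adding it to $\cL_{0,\nu}$ gives a block triangular operator, which is still invertible.

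All other parts are compact. For those containing $\phi_1$, this follows from the compactness of $W^{1,p}(\T)\subset L^\infty(\T)$. In the rest, the fixed factor either is bounded and tends to zero at infinity, or enters the estimates of Lemma \ref{poly} through a Lebesgue norm with finite exponents. Up to an operator of small norm, it can thus be replaced with a bounded function of bounded support. It remains to note that restriction of $(v_1,\nabla v_1)$ to $\Omega_R$ is compact into $L^s$, and that of $(w_1,\nabla w_1)$ is compact into $L^p(L^r)$, by the theorems of Rellich and Aubin-Lions.
\end{proof}

\section{Steady-State Problem}

In this section the exponents are admissible, $s\ge\frac65$, and $(f_0,h_0)\in\Pm\cD$, where $h_0$ has flux zero. For $\tau\in[0,1]$, let $K_{\nu,\tau}\subset\Pm\cX$ be the set of solutions to
\begin{equation}\label{steady}
-\nu\Delta v+\lambda\partial_1v+v\cdot\nabla v+\nabla\pi=\tau f_0,\qquad v|_\Gamma=\tau h_0 ,
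\end{equation}
and put $K_\nu:=K_{\nu,1}$. Let $m:=\max\{q,\frac65\}$. Then $X^{q,s}\subset X^m$, and by \eqref{embX} the fields in $X^m$ satisfy $v\in L^4\cap L^6$ and $\nabla v\in L^2$. We fix $\nu_0>0$. Constants may depend on $\nu_0$, $\lambda$, $\Omega$, $f_0$, $h_0$ and the exponents, but not on $\nu\ge\nu_0$, $\tau$ or $\per$.

\begin{lem}\label{bound}
The elements of $K_{\nu,\tau}$ satisfy $\norm{\nabla v}_2+\norm v_6\le C$ and $\norm v_4\le C\nu^{1/2}$. Moreover, $K_{\nu,0}=\{0\}$.
\end{lem}

\begin{proof}
Put $D:=\norm{\nabla v}_2$ and $Z:=\norm v_4$. Write $v=\ell+y$, where $\ell$ solves the Oseen problem with the data of \eqref{steady}. From \eqref{unif} and \eqref{embX} with exponent $m$ we get $\norm\ell_4\le C\nu^{1/2}$ and $\norm{\nabla\ell}_2\le C\nu^{1/4}$. The field $y$ vanishes on $\Gamma$ and solves the Oseen problem with force $-v\cdot\nabla v\in L^q\cap L^{4/3}$. Hence $y\in X^{4/3}$ and $\norm{\partial_1y}_{4/3}\le CZD$.

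Extend $y$ by zero. Then $|y|^2\le2\int|y||\partial_1y|\,dx_1$ and $|y|^3\le3\int|y|^2|\partial_jy|\,dx_j$ for $j=2,3$. The Loomis-Whitney inequality turns these into the anisotropic Sobolev inequality
\[
\norm y_4^3\le C\norm{\partial_1y}_{4/3}\norm{\nabla y}_2^2 .
\]
Therefore $Z\le C\nu^{1/2}+CZ^{1/3}(D+\nu^{1/4})$, and Young's inequality gives
\begin{equation}\label{Z}
Z\le C\big(\nu^{1/2}+D^{3/2}\big).
\end{equation}

Since $h_0\in W^{1/2,2}(\Gamma)$ has flux zero, it has a Leray-Hopf extension \cite[Lemma X.4.1]{G}. This is a solenoidal field $V\in W^{1,2}(\Omega)$ with bounded support such that $|\int\psi\cdot\nabla V\cdot\psi|\le\frac{\nu_0}2\norm{\nabla\psi}_2^2$ for solenoidal $\psi$ vanishing on $\Gamma$. Testing \eqref{steady} with $\psi:=v-\tau V$, we obtain
\begin{equation}\label{energy}
\nu\norm{\nabla\psi}_2^2=-\tau\nu\int_\Omega\nabla V:\nabla\psi+\tau\int_\Omega\big(f_0-\lambda\partial_1V-\tau V\cdot\nabla V-\psi\cdot\nabla V\big)\cdot\psi .
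\end{equation}
This is justified as follows. We have $\psi\in L^4\cap L^6$, while each term of \eqref{steady} lies in $L^m+L^{4/3}$. The pressure drops out, as $\psi$ is solenoidal and vanishes on $\Gamma$. The integrable function $\partial_1|\psi|^2$ has integral zero on almost every line parallel to $e_1$. A cut-off at radius $R$ in the viscous and convective terms produces errors bounded by $C\norm{\nabla v}_{L^2(|x|>R)}\norm\psi_6$ and $CR^{-1/4}\norm v_4\norm\psi_4^2$, which tend to zero.

For $\tau=0$, \eqref{energy} gives $v=0$. In general, $m'\in[4,6]$ implies $|\int f_0\cdot\psi|\le C(1+Z+D)$. So \eqref{Z} and \eqref{energy} yield $D^2\le C(1+D+D^{3/2})$, that is, $D\le C$. The other bounds follow from \eqref{Z} and Sobolev's inequality.
\end{proof}

\begin{lem}\label{compact}
Let $\nu_k\to\nu>0$, $\tau_k\to\tau$ and $z_k\in K_{\nu_k,\tau_k}$. Then a subsequence of $(z_k)$ converges in $\cX$.
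\end{lem}

\begin{proof}
Write $v_k=\ell_k+y_k=\psi_k+\tau_kV$ as above. The $\ell_k$ converge in $X^m$ and the $y_k$ are bounded in $X^{4/3}$, in both cases together with their pressure gradients. Along a subsequence, $v_k$ therefore converges to a solution $v\in X^m+X^{4/3}$ of \eqref{steady}, weakly in $L^4\cap L^6$ and strongly in every $L^4(\Omega_R)$, and $\nabla v_k\rightharpoonup\nabla v$ in $L^2$. The proof of \eqref{energy} applies to $v$, and the right-hand sides of \eqref{energy} converge. Hence $\nabla v_k\to\nabla v$ in $L^2$ and $v_k\to v$ in $L^6$.

Let $\sigma\in[q,s]$ with $\sigma<2$. For any tensor field $G\in C_0^\infty(\Omega)$,
\[
\norm{v_k\cdot\nabla v_k-v_k\cdot G}_\sigma\le\norm{v_k}_{X^\sigma}\norm{\nabla v_k-G}_2,
\]
and $v_k\cdot G$ converges in $L^\sigma$. Choose $G$ close to $\nabla v$ in $L^2$. For large $k$, the right-hand side can then be absorbed in the estimate from Lemma \ref{oseen}(a), so $(v_k)$ is bounded in $X^\sigma$. Letting $G\to\nabla v$, we see that $(v_k\cdot\nabla v_k)$ is a Cauchy sequence in $L^\sigma$. Thus $(v_k)$ converges in $X^\sigma$.

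This proves the lemma if $s<2$. If $s\ge2$, we obtain convergence of $v_k$ in $L^\infty$ and of $\nabla v_k$ in $L^2\cap L^4$. Lemma \ref{oseen}(a) then gives convergence in $X^{q,\min\{s,4\}}$. If $s>4$, it follows that $\nabla v_k$ converges in $L^s$, and one more application of that lemma completes the proof.
\end{proof}

\begin{lem}\label{blocks}
There is a constant $C_1$ such that for $\nu\ge\nu_0$ and $z\in K_{\nu,\tau}$ the following holds.

(a) If $\per\le\nu^2/C_1$, the oscillatory block of $\cL_{z,\nu}$ is invertible.

(b) If $\nu\ge C_1$, the steady block of $\cL_{z,\nu}$ is invertible, and $K_\nu$ has exactly one element.
\end{lem}

\begin{proof}
By Theorem \ref{fred}, invertibility follows from injectivity.

(a) An element of the kernel has $\phi=0$. If it is not zero, it has a Fourier coefficient $y\in W^{2,m}(\Omega)\subset W^{1,2}(\Omega)$ with $y|_\Gamma=0$, which we normalize by $\norm y_2=1$, such that
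\[
i\omega y-\nu\Delta y+\lambda\partial_1y+v\cdot\nabla y+y\cdot\nabla v+\nabla P=0,\qquad|\omega|\ge2\pi/\per .
\]
Test with $\bar y$ and put $N:=\norm{\nabla y}_2$. By Lemma \ref{bound}, both terms containing $v$ are bounded by $CN^{3/2}$. The real part gives $\nu N^2\le CN^{3/2}$, so $N\le C\nu^{-2}$. The imaginary part gives $|\omega|\le\lambda N+CN^{3/2}\le C\nu^{-2}$. This is impossible if $C_1$ is large.

(b) An element $y$ of the kernel solves the Oseen problem with force $-v\cdot\nabla y-y\cdot\nabla v\in L^q\cap L^{4/3}$. Put $N:=\nu^{-1/2}\norm y_4+\nu^{-1/4}\norm{\nabla y}_2$. By \eqref{unif} with exponent $\frac43$ and Lemma \ref{bound},
\[
N\le C\nu^{-1}\big(\nu^{1/2}\norm{\nabla y}_2+\norm y_4\big)\le C\nu^{-1/4}N .
\]
So $y=0$ for large $\nu$. By the implicit function theorem and Lemma \ref{compact}, the number of elements of $K_{\nu,\tau}$ is then finite and independent of $\tau$. It equals one for $\tau=0$.
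\end{proof}

Call a pair $(z,\nu)$ with $z\in K_\nu$ \emph{regular} if both blocks of $\cL_{z,\nu}$ are invertible.

\begin{thm}\label{parity}
Let $\per>0$. There is a set $\cE\subset(0,\infty)$, finite in every interval $[\nu_0,\infty)$ with $\nu_0>0$, such that for each $\nu\notin\cE$ the number of regular pairs $(z,\nu)$ is finite and odd.
\end{thm}

\begin{proof}
We first show that every pair $(z_*,\nu_*)$ with $z_*\in K_{\nu_*}$ has the following property.

\smallskip
$(*)$ \emph{In a neighbourhood of $(z_*,\nu_*)$, the regular pairs other than $(z_*,\nu_*)$ form an even number, possibly zero, of disjoint arcs that end at $(z_*,\nu_*)$ and along which $\nu$ is strictly monotone.}
\smallskip

By Lemma \ref{poly} and Theorem \ref{fred}, the Lyapunov-Schmidt reduction identifies the nearby solutions of \eqref{steady} with the zeros of a real analytic map $g$ from a neighbourhood of $(0,\nu_*)$ in $\R^k\times\R$ into $\R^k$. The steady block is invertible exactly where $\det\partial_xg(x,\nu)\ne0$. The oscillatory block is an analytic family of Fredholm operators of index zero. It is therefore invertible exactly where the determinant $\delta_1(x,\nu)$ of a finite-dimensional Schur complement does not vanish. With the analytic function $\delta:=\delta_1\det\partial_xg$, the regular pairs are given by $g=0$, $\delta\ne0$.

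Extend $g$ and $\delta$ holomorphically. Among the finitely many irreducible components of the complex germ $\{g=0\}$, consider those on which $\delta$ does not vanish identically. Where $\delta\ne0$, the set $\{g=0\}$ is locally a graph over $\nu$. These components are therefore curves on which $\nu$ is not constant. Near $(0,\nu_*)$, they meet only in this point, and $\delta$ has no other zero on them.

Complex conjugation permutes these curves. A curve that is not invariant has no real point besides $(0,\nu_*)$. An invariant curve has a bijective Puiseux parametrization by a neighbourhood of $0\in\mathbb C$, in which conjugation becomes an antiholomorphic involution fixing $0$. The fixed set of this involution is an analytic arc through $0$. The real points of the curve thus form two arcs ending at $(0,\nu_*)$, and the non-constant analytic function $\nu$ is strictly monotone on each of them near that end. This proves $(*)$.

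Let $\mathcal R$ be the set of regular pairs. By $(*)$, the set $\overline{\mathcal R}\setminus\mathcal R$ has no accumulation point. By Lemma \ref{blocks}, it has no points with large $\nu$. Its projection $\cE$ to the $\nu$-axis is therefore finite in every $[\nu_0,\infty)$, by Lemma \ref{compact}.

For any $\nu_*>0$, the part of $\overline{\mathcal R}$ over $\nu_*$ is compact and discrete, hence finite. By Lemma \ref{compact}, all regular pairs with $\nu\ne\nu_*$ close to $\nu_*$ lie on the arcs ending at these finitely many points. Each arc contributes one pair for each such $\nu$ on exactly one side of $\nu_*$. So the number of regular pairs is constant on either side, and the sum of the two constants is even. If $\nu_*\notin\cE$, both constants equal the number at $\nu_*$, by the implicit function theorem. The parity is thus the same for all $\nu\notin\cE$. For large $\nu$ the number is one, by Lemma \ref{blocks}.
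\end{proof}

\section{Fully Nonlinear Problem}

We can now state the main theorem.

\begin{thm}\label{main}
Let the exponents satisfy \eqref{exp}, \eqref{adm} and $s\ge\frac65$. Let $\lambda,\per>0$, $f_0\in L^q(\Omega)\cap L^s(\Omega)$ and $h_0\in W^{2-1/s,s}(\Gamma)$ with $\int_\Gamma h_0\cdot n\,dS=0$ be of arbitrary size. For $\nu>0$ consider the following assertion.
\begin{itemize}
\item[\textup{(E)}] There is an $\eps>0$ such that \eqref{NS}, \eqref{vb} has a solution of class $\cX$ for all $\xi\in\Po L^\infty(\T)$ and $(f,u_*)\in\cD$ with
\[
\norm\xi_\infty+\norm{f-f_0}_\cF+\norm{u_*-h_0}_\cH<\eps .
\]
\end{itemize}
Then:
\begin{itemize}
\item[(i)] \textup{(E)} holds for all $\nu$ outside a set $\cE$ that is finite in every interval $[\nu_0,\infty)$, $\nu_0>0$. For these $\nu$, the solution is unique in a neighbourhood of a steady solution and depends analytically on $(\xi,f,u_*)$.
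\item[(ii)] For any $\nu>0$, let $S\subset\cX$ be the set of $\per$-periodic solutions with the steady data $\xi=0$, $f=f_0$, $u_*=h_0$. Then \textup{(E)} holds unless some steady solution lies in a non-compact connected component of $S$.
\item[(iii)] For every $\nu_0>0$ there is a constant $C_1$, independent of $\per$, such that \textup{(E)} holds whenever $\nu\ge\nu_0$ and $\per\le\nu^2/C_1$.
\item[(iv)] If $f_0=0$ and $h_0=0$, then (i) holds with $\cE=\emptyset$, and the condition $s\ge\frac65$ is not needed.
\end{itemize}
\end{thm}

The proof of (ii) uses the degree modulo two \cite{Sm,ET}. Let $F$ be a smooth Fredholm map of index zero on an open subset $U$ of a separable Banach space. Such a map is locally proper. If its zero set is compact, then $\deg_2(F,U)$ is the parity of the number of preimages, near that set, of a small regular value. The degree is invariant under smooth homotopies of such maps whose total zero set is compact. If $F$ is embedded in a smooth family, the degree on a suitable neighbourhood of the zero set is unchanged for nearby parameters. In particular, zeros persist if the degree is one. We need the following variant of Borsuk's theorem.

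\begin{lem}\label{borsuk}
Let $X=X^+\oplus X^-$ and $Y=Y^+\oplus Y^-$ carry the reflections $x^++x^-\mapsto x^+-x^-$. Let $U\subset X$ be open and invariant, and let $F:U\to Y$ be smooth, commute with the reflections, and have a compact zero set. If $F$ and its restriction $F^+:U\cap X^+\to Y^+$ are Fredholm maps of index zero, then $\deg_2(F,U)=\deg_2(F^+,U\cap X^+)$.
\end{lem}

\begin{proof}
We work in a small invariant neighbourhood of the zero set and add to $F$ terms $c+Ax^-$, where $c\in Y^+$ and the finite-rank operator $A:X^-\to Y^-$ are small. This preserves the symmetry and both degrees.

First choose $c$ such that the zeros of $F^++c$ are non-degenerate, and hence finite in number. At these zeros the derivative of $F$ is block diagonal, and the block $X^-\to Y^-$ has index zero. A small $A$ makes these finitely many blocks invertible. The remaining zeros then form a compact set on which $x^-\ne0$. At each of them, $(c,A)\mapsto c+Ax^-$ is onto $Y$. By compactness, a finite-dimensional space of pairs $(c,A)$ complements the range of the derivative at all of them. By Sard's theorem, a further small perturbation from this space makes all zeros non-degenerate. Those outside $X^+$ occur in pairs.
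\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\cE$ from Theorem \ref{parity}. For $\nu\notin\cE$ there is a $z_0$ with $\cN_\nu(0,z_0)=(f_0,h_0)$ and $\cL_{z_0,\nu}$ invertible. Lemma \ref{poly} and the analytic implicit function theorem give (i). With $z_0=0$, Theorem \ref{fred} gives (iv) in the same way.

To prove (ii), put $F:=\cN_\nu(0,\cdot)-(f_0,h_0)$. By Theorem \ref{fred}, the closed set $S=F^{-1}(0)$ is locally compact. Suppose all its components that meet $K_\nu$ are compact. A compact component of a locally compact metric space has a compact open neighbourhood. Since $K_\nu$ is compact, it lies in a compact, relatively open set $S_0\subset S$. Being open and closed in $S$, the set $S_0$ is invariant under time shifts. So is the open set $U:=\cX\setminus(S\setminus S_0)$. Assertion (E) follows once we show $\deg_2(F,U)=1$.

Let $\cX_k$ and $\cD_k$ be the subspaces of elements with period $2^{-k}\per$. Theorem \ref{fred}, applied with this period, shows that the restriction $F_k:\cX_k\to\cD_k$ of $F$ is Fredholm of index zero. The shift by $2^{-k-1}\per$ is a reflection of $\cX_k$ with fixed space $\cX_{k+1}$. By Lemma \ref{borsuk},
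\[
\deg_2(F,U)=\deg_2(F_k,U\cap\cX_k)\qquad\text{for all }k .
\]
By Lemma \ref{blocks}(a) there is a $k_0$ such that, for the period $2^{-k_0}\per$, the oscillatory block is invertible at all points of $K_\nu$. The equation $\Po F(z)=0$ is satisfied by every steady $z$. By the uniqueness in the implicit function theorem, it has no other solutions in a neighbourhood $U_0$ of $K_\nu$ in $\cX_{k_0}$. We may assume that the oscillatory block is invertible at all steady points of $U_0$.

The compact sets $S_0\cap\cX_k$ decrease to $K_\nu$, so they lie in $U_0$ for large $k$. For such $k$, a small regular value of $F|_{\Pm\cX}$ has only steady preimages under $F_k$ in $U_0$, and these are non-degenerate. Hence
\[
\deg_2(F_k,U\cap\cX_k)=\deg_2(F|_{\Pm\cX},\Pm\cX).
\]
The right-hand side is independent of $\nu$ by Lemma \ref{compact}, and equals one by Lemma \ref{blocks}(b). This proves (ii).

Under the hypothesis of (iii) we may take $k_0=0$. Then the compact set $K_\nu$ is open in $S$, and (ii) applies.
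\end{proof}

\begin{cor}\label{noslip}
Let $\lambda,\per>0$ and $p>1$. For all $\nu>0$ outside a bounded set that can accumulate only at zero, there is an $\eps>0$ such that the no-slip problem \eqref{NS}, \eqref{vb} with $f=0$ and $u_*=v_b$ has a strong $\per$-periodic solution whenever $\norm\xi_{W^{1,p}(\T)}<\eps$. For any given $\nu>0$, the same is true if $\per$ is sufficiently small.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $f_0=0$, $h_0=-\lambda e_1$, $q=\min\{p,\frac43\}$ and $s=r$ large.
\end{proof}

\begin{rem}
It remains open whether (E) holds for all pairs $(\nu,\per)$. By (ii), a counterexample would need a non-compact continuum of flows that issues from a steady one and along which the viscosity, the period and the steady data are all fixed. Nothing is claimed here for large oscillations or large flux.
\end{rem}

\section{Optimality of the Exponents}\label{secsharp}

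By Theorem \ref{main}(iv), all small data are solvable if the exponents are admissible. The converse holds in a strong form.

\begin{thm}\label{sharp}
Let the exponents satisfy \eqref{exp} but not \eqref{adm}, and fix $\nu,\lambda,\per>0$ and $\xi\in\Po L^\infty(\T)$. Then the data $(f,u_*)$ for which \eqref{NS} has a solution of class $\cX$ form a meagre subset of $\cD$. In particular, there are arbitrarily small data without such a solution.
\end{thm}

\begin{proof}
Let $\Sigma_M$ be the set of data that have a solution with $\norm z_\cX\le M$. For such solutions $u\cdot\nabla u=f-\Lambda$. By \eqref{b} and \eqref{Lambda}, if $f$ stays bounded in $\cF$, then
\begin{equation}\label{conv}
u\cdot\nabla u\ \text{ is bounded in }L^q(L^q)\text{ and in }L^p(L^r)+L^\infty(L^s).
\end{equation}
If $z_k\rightharpoonup z$ in $\cX$, then $u_k$ and $\nabla u_k$ converge almost everywhere along a subsequence. Together with \eqref{conv}, this shows that $\Sigma_M$ is closed. We suppose that $\Sigma_M$ contains a ball with centre $(f^0,u_*^0)$ and derive a contradiction. The centre may be moved slightly, and $\eps>0$ denotes a fixed small number.

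\smallskip
\emph{Case 1: $\kappa:=\frac2p+\frac3r>3$.} After mollifying in time, we may assume $u_*^0\in L^\infty(\T;L^2(\Gamma))$. Fix $x_0\in\Gamma$ with normal $n_0$. Let $\Psi\in C_0^\infty(\R^3)$ be solenoidal with $\Psi=n_0$ on $B_1$, and let $\theta\in C_0^\infty(\R)$ have integral zero and equal $1$ on $[0,1]$. For small $\delta>0$ put $A:=\delta^{2-\kappa}$. The periodic extensions $H_\delta$ of $A\theta(t/\delta^2)\Psi((x-x_0)/\delta)$ are bounded in $\cW$. So there are solutions with $\norm z_\cX\le M$ for the data $(f^0,u_*^0+\eps H_\delta|_\Gamma)$.

Choose smooth functions $\gamma,\chi\ge0$ with compact support as follows. The function $\gamma$ is supported in $B_{1/2}(n_0)$ and equals $1$ on $B_{1/4}(n_0)$. The function $\chi$ equals $1$ near $x_0$, and $|n-n_0|\le\frac14$ on $\Gamma\cap\supp\chi$. For almost every $t$, the divergence theorem applied to $\chi\,\gamma(u/(\eps A))\,u$ gives
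\begin{equation}\label{flux}
\int_\Gamma\chi\,\gamma\Big(\frac u{\eps A}\Big)\,u\cdot n\,dS\le CA|O_t|+CA^{-1}\int_{O_t}|u\cdot\nabla u|\,dx,
\end{equation}
where $O_t:=\{x\in\Omega\cap\supp\chi\mid|u(t,x)|\ge\eps A/2\}$. The integrand on the left is non-negative. The subset of $\Gamma$ where $|u_*^0(t)|>\eps A/4$ has area $O(A^{-2})=o(\delta^2)$. Hence the left-hand side is at least $A\delta^2/C$ for $t\in[0,\delta^2]$.

Write $u\cdot\nabla u=g_1+g_2$ according to the sum in \eqref{conv}. By \eqref{embW}, $w$ is bounded in $L^a(L^c)$ for $(a,c)=\frac\kappa{\kappa-2}(p,r)$. We can thus pick $t\in[0,\delta^2]$ with
\[
\norm{w(t)}_c\le C\delta^{-2/a}=CA\delta^{3/c},\qquad\norm{g_1(t)}_r\le C\delta^{-2/p},\qquad\norm{g_2(t)}_s\le C .
\]
Since $b$ is bounded and $v$ is bounded in $L^3(\Omega_R)$, we get $|O_t|\le C(\delta^3+A^{-3})\le C\delta^3$. Dividing \eqref{flux} by $A\delta^2$ yields
\[
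1\le C\big(\delta+\delta^{\kappa-3}+\delta^{2\kappa-3-3/s}\big),
\]
which fails as $\delta\to0$.

\smallskip
\emph{Case 2: $\kappa\le3$ and $\frac1s>\frac1r+\frac13$.} Here $s<3$ and $r>s^*:=\frac{3s}{3-s}>\frac32$. The fields
\[
k(x):=\int_\T\cos(2\pi t/\per)\,(u-v_b)\,dt
\]
are bounded in $W^{2,r}(\Omega_R)$, and hence equicontinuous. By adding a small multiple of $\cos(2\pi t/\per)e_1$ to $u_*^0$, we arrange that $k|_\Gamma\not\equiv0$. There is then a point $x_*\in\Omega$ at which $|k|$ is bounded away from zero for all solutions with $\norm z_\cX\le M$ and boundary values $u_*^0$. With $\Psi$ as above, we take such solutions for the forces $f^0+\eps\delta^{-3/s}\Psi((x-x_*)/\delta)$.

As $\kappa\le3$, the term $(\Po u-v_b)\cdot\nabla\Po u$ is locally bounded in $L^p(L^r)$. Testing \eqref{NS} in time with the cosine shows that $k\cdot\nabla v+v\cdot\nabla k$ is bounded in $L^r(\Omega_R)$. Since $(\frac1s-\frac23)_++(\frac1r-\frac13)_+<\frac1{s^*}$, the term $v\cdot\nabla k$ is bounded in $L^\sigma(\Omega_R)$ for some $\sigma\in(s^*,r]$. The same is therefore true of $k\cdot\nabla v$.

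Along a sequence $\delta\to0$, we have $k(x_*)\to e\ne0$, and the fields $\delta^{3/s^*}(\nabla v)(x_*+\delta y)$ converge weakly in $L^{s^*}(\R^3)$ to a gradient $\nabla V$. The bound in $L^\sigma$ implies $e\cdot\nabla V=0$. So $\nabla V\in L^{s^*}(\R^3)$ is constant in the direction $e$, and must vanish. On the other hand, the time average of \eqref{NS} reads
\[
-\nu\Delta v+\nabla\Pm\pi=\Pm f^0+\eps\delta^{-3/s}\Psi((x-x_*)/\delta)+g,
\]
where $g$ is locally bounded in $L^{s_1}$ for some $s_1>s$. Testing with $\delta^{-3/s'}\Psi((x-x_*)/\delta)$ and passing to the limit gives $\nu\int\nabla V:\nabla\Psi=\eps\int|\Psi|^2>0$, a contradiction.

\smallskip
\emph{Case 3: $q>\frac43$.} Put $a:=\frac{2q}{2-q}>4$ and $c:=\frac{4q}{4-q}\in(2,4)$. The matrix $\Pm(\xi\otimes\eta)$ is skew-symmetric, so $\Pm[\xi\cdot\nabla(\eta\cdot\nabla Jv)]=0$. The time average of \eqref{NS} thus has the form
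\begin{equation}\label{mean}
-\nu\Delta v+\lambda\partial_1v+\Div(v\otimes v)+\nabla P=\Pm f+\Div Q,
\end{equation}
with $P=\Pm\pi$ and $|Q|\le C\,\Pm\big(|w|+|\phi\nabla E|+|\Po u|^2\big)$. By \eqref{embW} and \eqref{b}, $\Po u$ is bounded in $L^c(L^c)$. Hence $Q$ is bounded, in terms of $M$, in a space $L^{\rho_1}+L^{\rho_2}$ with $1<\rho_1<\rho_2<2$.

Let $0\ne F\in C_0^\infty(\R^3)$, write $x=(x_1,x')$, and put $F_L(x):=L^{-3}F(x_1/L^2,x'/L)$. Then $\norm{F_L}_q=L^{4/q-3}\norm F_q\to0$ as $L\to\infty$. For large fixed $L$, let $N$ be the integer part of $(\eps/\norm{F_L}_q)^q$. For large $i$, the steady force $\sum_{j=1}^NF_L(\cdot-ije_1)$ has norm at most $\eps$ in $L^q$ and in $L^\infty$. Add it to $f^0$ and take solutions with $\norm z_\cX\le M$. Translate them by $ije_1$ and let $i\to\infty$ along a subsequence. This yields $N$ solutions $v^j\in X^q(\R^3)$ of \eqref{mean} in $\R^3$ with force $F_L$, with the same bound on $Q$, and with
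\[
\sum_{j=1}^N\big(\norm{\partial_1v^j}_q^q+\norm{\nabla^2v^j}_q^q+\norm{\nabla P^j}_q^q\big)\le CM^q .
\]
In the whole space, $\norm{\partial_1v}_q+\norm{\nabla^2v}_q$ controls the norm of $X^q$ \cite[Theorem VII.4.1]{G}. So one of these solutions, which we call $v_L$, satisfies $\norm{v_L}_{X^q}+\norm{\nabla P_L}_q\le C_0\norm{F_L}_q$, with $C_0$ independent of $F$ and $L$.

Put $V_L(\tau,y):=Lv_L(L^2\tau,Ly)$ for $(\tau,y)\in\R\times\R^2$, and rescale $P_L$ and $Q$ with the factor $L^2$. Then $V_L$ is bounded in $L^a$ and $\nabla_yV_L$ in $L^c$, while $\partial_\tau V_L$, $\nabla_y^2V_L$ and the $y$-gradient of the pressure are bounded in $L^q$, all by $C_0\norm F_q$. The rescaled $Q$ tends to zero because $\rho_1,\rho_2<2$. The last two components of $V_L$ therefore converge in $L^2_{loc}$, along a subsequence, to a solution of the planar Navier-Stokes system
\begin{equation}\label{2D}
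\lambda\partial_\tau U-\nu\Delta_yU+U\cdot\nabla_yU+\nabla_yP=(F_2,F_3),\qquad\Div_yU=0\qquad\text{in }\R\times\R^2 .
\end{equation}
It satisfies $U\in L^a$ and $\nabla_yU\in L^c$. By the equation, $\norm{U\cdot\nabla_yU}_q\le C\norm F_q$ with $C$ independent of $F$.

Now fix a non-zero vortex $W=g(\tau,|y|)\,y^\perp\in C_0^\infty((0,\infty)\times\R^2)$. For $A>0$ take $F_1=0$ and $(F_2,F_3)=A(\lambda\partial_\tau-\nu\Delta_y)W$. Since $W\cdot\nabla_yW$ is a gradient, $AW$ also solves \eqref{2D}. We claim that $U=AW$. This gives $A^2\norm{W\cdot\nabla_yW}_q\le CA$, which is false for large $A$.

For $\tau<0$, the vorticity $\omega\in L^c$ of $U$ solves the homogeneous transport-diffusion equation. Let $\gamma\ge0$ be smooth, convex and Lipschitz, and let it vanish near $0$. As $c>2$, the commutator lemma of \textsc{DiPerna} and \textsc{Lions} \cite[Lemma II.1]{DL} gives
\[
\lambda\partial_\tau\gamma(\omega)-\nu\Delta_y\gamma(\omega)+\Div_y(\gamma(\omega)U)\le0 .
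\]
Both $\gamma(\omega)$ and $\gamma(\omega)U$ are integrable, because $\gamma(\omega)\in L^1\cap L^c$. So $\int\gamma(\omega)\,dy$ is non-negative, non-increasing and integrable on $(-\infty,0)$, and hence zero. Thus $\omega=0$, and then $U=0$, for $\tau<0$.

For $\tau>0$ we argue as in \cite{FJR}. Duhamel's formula for $Y:=U-AW$ gives
\[
\norm{Y(\tau)}_a\le C\int_0^\tau(\tau-\sigma)^{-\frac12-\frac1a}\big(\norm{U(\sigma)}_a+\norm{AW(\sigma)}_a\big)\norm{Y(\sigma)}_a\,d\sigma .
\]
If $Y=0$ up to time $\tau_1$, Young's inequality bounds the norm of $Y$ in $L^a((\tau_1,\tau_1+h)\times\R^2)$ by $Ch^{\frac12-\frac2a}$ times itself. Since $a>4$, it follows step by step that $Y=0$. This proves the claim and the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} W.~Arendt and S.~Bu. The operator-valued Marcinkiewicz multiplier theorem and maximal regularity. \emph{Math. Z.} 240, 2002.
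\bibitem{CK} A.~Celik and M.~Kyed. Time-periodic Stokes equations with inhomogeneous Dirichlet boundary conditions in a half-space. arXiv:1809.02424.
\bibitem{Da} E.~N. Dancer. Global structure of the solutions of non-linear real analytic eigenvalue problems. \emph{Proc. London Math. Soc.} 27, 1973.
\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98, 1989.
\bibitem{EG} T.~Eiter and G.~P. Galdi. New results for the Oseen problem with applications to the Navier-Stokes equations in exterior domains. arXiv:1904.01527.
\bibitem{EK} T.~Eiter and M.~Kyed. Viscous flow around a rigid body performing a time-periodic motion. \emph{J. Math. Fluid Mech.} 23, 2021.
\bibitem{EKS} T.~Eiter, M.~Kyed and Y.~Shibata. Periodic $L_p$ estimates by $\mathcal R$-boundedness: Applications to the Navier-Stokes equations. arXiv:2204.11290.
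\bibitem{ES} T.~Eiter and Y.~Shibata. Viscous flow past a translating body with oscillating boundary. arXiv:2303.09592.
\bibitem{ET} K.~D. Elworthy and A.~J. Tromba. Degree theory on Banach manifolds. \emph{Proc. Sympos. Pure Math.} 18, Part 1, 1970.
\bibitem{FJR} E.~B. Fabes, B.~F. Jones and N.~M. Rivi\`ere. The initial value problem for the Navier-Stokes equations with data in $L^p$. \emph{Arch. Rational Mech. Anal.} 45, 1972.
\bibitem{FT} C.~Foias and R.~Temam. Structure of the set of stationary solutions of the Navier-Stokes equations. \emph{Comm. Pure Appl. Math.} 30, 1977.
\bibitem{G07} G.~P. Galdi. Further properties of steady-state solutions to the Navier-Stokes problem past a three-dimensional obstacle. \emph{J. Math. Phys.} 48, 2007.
\bibitem{G} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems}. Second edition, Springer, 2011.
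\bibitem{G16} G.~P. Galdi. A time-periodic bifurcation theorem and its application to Navier-Stokes flow past an obstacle. arXiv:1507.07903.
\bibitem{G20} G.~P. Galdi. Viscous flow past a body translating by time-periodic motion with zero average. arXiv:1903.03840.
\bibitem{G22} G.~P. Galdi. Navier-Stokes flow past a rigid body that moves by time-periodic motion. arXiv:2104.14024.
\bibitem{GK} G.~P. Galdi and M.~Kyed. Time-period flow of a viscous liquid past a body. arXiv:1609.09829.
\bibitem{GS} G.~P. Galdi and A.~L. Silvestre. Existence of time-periodic solutions to the Navier-Stokes equations around a moving body. \emph{Pacific J. Math.} 223, 2006.
\bibitem{GHH} M.~Gei\ss ert, H.~Heck and M.~Hieber. On the equation $\Div u=g$ and Bogovski\u\i's operator in Sobolev spaces of negative order. \emph{Oper. Theory Adv. Appl.} 168, 2006.
\bibitem{GKL} A.~Guerra, L.~Koch and S.~Lindberg. Nonlinear open mapping principles, with applications to the Jacobian equation and other scale-invariant PDEs. arXiv:2010.10497.
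\bibitem{Hi} T.~Hishida. Spatial pointwise behavior of time-periodic Navier-Stokes flow induced by oscillation of a moving obstacle. arXiv:2203.14778.
\bibitem{IV} J.~Ize and A.~Vignoli. \emph{Equivariant Degree Theory}. De Gruyter, 2003.
\bibitem{PS} J.~Pr\"uss and G.~Simonett. \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}. Birkh\"auser, 2016.
\bibitem{Sm} S.~Smale. An infinite dimensional version of Sard's theorem. \emph{Amer. J. Math.} 87, 1965.
\end{thebibliography}

\end{document}
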